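\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\numberwithin{equation}{section}
\begin{document}
\title{Closed polygons whose edges are crossed equally often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed polygon in the plane has type $(n,k)$ if it has $n$ edges and each edge crosses exactly $k$ others. Such a polygon can exist only if $nk$ is even. Fomin conjectured that this condition is sufficient whenever $n\ge 2k+4$. We prove the conjecture by explicit constructions. As an application, we show that for every $\varepsilon>0$ and every sufficiently large even $n$, all types $(n,k)$ with $k\le n-n^{\varepsilon}$ occur.
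\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A closed polygon in the plane is a cyclic sequence of $n\ge 3$ points, together with the $n$ straight edges that join consecutive points. The edges may cross, as they do in the projection of a knot made of $n$ sticks. We consider only polygons in general position. An edge cannot cross itself or its two neighbors, so it has at most $n-3$ crossings. The largest possible total number of crossings is $n(n-3)/2$ for odd $n$ and $n(n-4)/2+1$ for even $n$ \cite{FK}. This paper is about polygons whose crossings are shared equally among the edges.

A polygon has {\em type} $(n,k)$ if it has $n$ edges and every edge crosses exactly $k$ others. The pair $(n,k)$ is {\em feasible} if a polygon of this type exists. Since the polygon has $nk/2$ crossings, $nk$ must be even. This condition and the bound $k\le n-3$ are not sufficient. A quadrilateral has at most one crossing, so $(4,1)$ is not feasible, and the pairs $(8,3)$ and $(9,4)$ have been excluded with the help of a computer \cite{Fomin}. Fomin, who studied the feasibility problem in \cite{Fomin}, conjectured that parity is the only obstruction once $n\ge 2k+4$ \cite[Section 12.4]{Fomin}. Our main result confirms this.

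\begin{theorem}\label{main}
Let $k\ge 0$ and $n\ge 2k+3$ be integers. Then $(n,k)$ is feasible if and only if $nk$ is even.
\end{theorem}

The pairs $(4,1)$ and $(8,3)$ show that $2k+3$ cannot be replaced by $2k+2$. The difficulty in the theorem is connectedness. It is not hard to draw several polygons so that every edge has $k$ crossings, but the obvious ways of joining them into one polygon change the crossing counts. This already happens for the regular star polygon $\{n/m\}$, which has $k=2m-2$ and falls into $\gcd(n,m)$ pieces.

Fomin also asks whether $(2k+2,k)$ is feasible for all $k\ge 4$, and more generally for a description of all feasible pairs \cite[Sections 12.3 and 12.5]{Fomin}. One of our constructions reaches far beyond the range of Theorem \ref{main}. It shows that for even $n$, only the last $n^{o(1)}$ values of $k$ can fail to be feasible (Theorem \ref{dense}). In particular, the first question has a positive answer for all sufficiently large $k$.

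Section \ref{s2} fixes the conventions and describes how two polygons are spliced at a common vertex. Section \ref{s3} builds polygons from tangent lines to a circle, and these account for most of the pairs with $k$ odd. Section \ref{s4} gives two operations that insert new edges into a polygon, and Section \ref{s5} treats two pairs that the other constructions miss. Theorem \ref{main} is proved in Section \ref{s6}. Section \ref{s7} contains the application to large $k$.

\section{Systems of polygons and splicing}\label{s2}

\subsection{General position}
A {\em system} is a finite collection of closed polygons, called its {\em components}, in which no vertex lies on an edge other than the two edges that end there. Two distinct edges of a system are then disjoint, or share just a vertex, or {\em cross} at a single point interior to both. The word polygon will mean a system with one component, and the type of a system is defined in the same way as the type of a polygon. If the vertices of a polygon are $v_1,\ldots,v_n$, we write $e_i$ for the edge $v_iv_{i+1}$, with indices modulo $n$.

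A small perturbation of the vertices does not change which pairs of edges cross. Such a perturbation removes all triple points and all collinear triples of vertices, so we need not avoid these in our constructions.

\subsection{Splicing}
Suppose that two components have been placed so that they share a vertex $x$, that $x$ lies on no further edge, and that some line through $x$ separates the two edges $a,a'$ of the first component at $x$ from the two edges $b,b'$ of the second. Name the edges so that their cyclic order around $x$ is $a,a',b,b'$. We reconnect them by joining $a'$ to $b$ and $b'$ to $a$, which turns the two components into one.

The sector from $a'$ to $b$ and the sector from $b'$ to $a$ do not overlap, and at least one of them has angle less than $\pi$. Move the corresponding copy of $x$ slightly into that sector. Its two edges then miss the other two, and no crossing has been created or lost. We call this operation {\em splicing} at $x$. A first consequence is the following elementary observation, for which we claim no novelty.

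\begin{lemma}\label{sum}
If $(n_1,k)$ and $(n_2,k)$ are feasible, then so is $(n_1+n_2,k)$.
\end{lemma}

\begin{proof}
Rotate the two polygons so that the first has a unique highest vertex and the second has a unique lowest vertex. Translate one of them until these vertices coincide, and splice.
\end{proof}

\section{Polygons tangent to a circle}\label{s3}

\subsection{The crossing formula}
Let $(\theta_i)_{i\in\Z}$ be strictly increasing with $\theta_{i+n}=\theta_i+2\pi$, and let $\ell_i$ be the tangent line to the unit circle at angle $\theta_i$. Let $f$ be a bijection of $\Z$ such that
\begin{equation}\label{angle}
f(i+n)=f(i)+n\qquad\text{and}\qquad 0<\theta_{f(i)}-\theta_i<\pi
\end{equation}
for all $i$. Let $s_i$ be the segment of $\ell_i$ between the points $\ell_i\cap\ell_{f^{-1}(i)}$ and $\ell_i\cap\ell_{f(i)}$. No three tangent lines to a circle pass through one point, so these $n$ segments form a system, which we denote by $S(f)$. Its components correspond to the cycles of $f$ modulo $n$.

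Call the intervals $[i,f(i)]$ the {\em arcs} of $f$, and let $\nu(i)$ be the number of other arcs that contain $[i,f(i)]$. At each integer one arc ends and one begins. Hence the number
$$
m(f)=\#\{h:\ h\le x<f(h)\}
$$
does not depend on $x$. (In the language of juggling patterns \cite{BEGW}, it is the number of balls.)

\begin{lemma}\label{count}
The edge $s_i$ has exactly $2m(f)-2-\nu(i)-\nu(f^{-1}(i))$ crossings.
\end{lemma}

\begin{proof}
For $0<|\theta_j-\theta_i|<\pi$, the point $\ell_i\cap\ell_j$ lies on $\ell_i$ at signed distance $\tan((\theta_j-\theta_i)/2)$ from the point of tangency. This distance increases with $j$. So the crossings on $s_i$ correspond to the integers $j\ne i$ with
$$
f^{-1}(i)<j<f(i)\qquad\text{and}\qquad f^{-1}(j)<i<f(j).
$$
Exactly $m(f)-1$ arcs have $i$ in their interior. The solutions $j>i$ are the right ends of those among them that end before $f(i)$, and there are $m(f)-1-\nu(i)$ of these. The solutions $j<i$ are the left ends of those among them that begin after $f^{-1}(i)$, and there are $m(f)-1-\nu(f^{-1}(i))$ of these.
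\end{proof}

\begin{example}\label{star}
Let $n\ge 2m+1$, $\theta_i=2\pi i/n$ and $f(i)=i+m$. Then $S(f)$ is the classical regular star $\{n/m\}$. It has type $(n,2m-2)$ and $d=\gcd(n,m)$ components. Its vertices are equally spaced on a circle, and any $d$ consecutive vertices on that circle belong to different components.
\end{example}

\subsection{A family with arcs of two kinds}
In a regular star, $m$ is determined by $k$. By nesting some arcs inside others we gain the freedom to vary $m$ while $k$ stays fixed.

\begin{proposition}\label{family}
Let $r,m,q,g$ be positive integers such that
\begin{enumerate}
\item[(i)] $\gcd(m,r)=1$ and $q<m$;
\item[(ii)] $g$ divides $r$, and $q/g$ is an odd integer;
\item[(iii)] $2m+g-q\le r+1$.
\end{enumerate}
Then $(2r,\,m+q-2)$ is feasible.
\end{proposition}

\begin{proof}
Divide $\Z$ into {\em runs} $\{2gt,\ldots,2gt+2g-1\}$, $t\in\Z$. The integers
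$$
P_i=i+g\lfloor i/g\rfloor,\qquad Q_i=P_i+g\qquad (i\in\Z)
$$
list, in increasing order, the members of the first halves and of the second halves of the runs. Both lie in run number $\lfloor i/g\rfloor$. Put $\beta=(q+g)/2$ and $\alpha=m-\beta$. By (ii), $\beta$ is a positive multiple of $g$, and by (i), $\alpha>\beta-g\ge 0$. Define
$$
f(P_i)=Q_{i+\alpha},\qquad f(Q_j)=P_{j+\beta}.
$$
This is a bijection with $f(x)>x$, and $f(x+2r)=f(x)+2r$ because $g$ divides $r$. Since $f^2(P_i)=P_{i+m}$ and $\gcd(m,r)=1$, it has a single cycle modulo $n=2r$.

Each arc advances by at most $\lceil\alpha/g\rceil$ runs, since $\beta/g\le\lceil\alpha/g\rceil$. By (iii),
$$
2g\lceil\alpha/g\rceil\le 2(\alpha+g-1)=2m+g-q-2<r.
$$
Therefore \eqref{angle} holds if we choose the angles in run number $t$ sufficiently close to $2\pi gt/r$. Thus $S(f)$ is a polygon with $2r$ edges.

It remains to count crossings. We speak of $P$-arcs and $Q$-arcs according to their left ends. The arcs that pass from a negative to a nonnegative integer are $\alpha$ of the $P$-arcs and $\beta$ of the $Q$-arcs, so $m(f)=m$. Two arcs of the same kind are never nested. If $Q_j<P_i$, then $\lfloor i/g\rfloor\ge\lfloor j/g\rfloor+1$, so
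$$
\lfloor (i+\alpha)/g\rfloor\ge\lfloor i/g\rfloor+\beta/g-1\ge\lfloor (j+\beta)/g\rfloor
$$
and $Q_{i+\alpha}>P_{j+\beta}$. Hence no $P$-arc lies in a $Q$-arc, and $\nu(P_i)=0$. With $t=\lfloor j/g\rfloor$, the arc starting at $P_i$ contains the arc starting at $Q_j$ exactly when $i\le gt+g-1$ and $i+\alpha\ge gt+\beta$. Hence $\nu(Q_j)=\alpha-\beta+g=m-q$. As $f$ alternates between the two kinds of integers, Lemma \ref{count} gives $2m-2-(m-q)=m+q-2$ crossings on every edge.
\end{proof}

\section{Two insertion operations}\label{s4}

Each operation in this section adds $2h$ crossings to every edge in a certain set, and leaves the counts of the other old edges unchanged.

\subsection{Insertion at a convex edge}
An edge $e$ of a polygon is {\em convex} if its two neighbors leave the line of $e$ on the same side. Let $N(e)$ be the set consisting of $e$, its two neighbors and the edges that cross $e$. The following operation is a straight-line form of the edge insertion used for thrackles by Woodall \cite{Woodall}.

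\begin{lemma}\label{convex}
Let $e$ be a convex edge with $k$ crossings and let $h\ge 0$. Then $e$ can be replaced by a path of $2h+1$ edges, arbitrarily close to $e$, so that each edge of the path has $k+2h$ crossings, every other edge of $N(e)$ gains $2h$ crossings, and no other count changes.
\end{lemma}

\begin{proof}
Let $e=XY$ be horizontal with $X$ on the left, and let the neighbors $u$ at $X$ and $v$ at $Y$ point upward. On a horizontal line slightly above $e$, choose $X'$ just to the left of $u$ and $Y'$ just to the right of $v$. Replace $e$ by the path $X,Y',X',Y$.

All three new edges cross the $k$ edges that crossed $e$. In addition, $XY'$ crosses $v$ and $X'Y$, the edge $X'Y$ crosses $u$ and $XY'$, and $Y'X'$ crosses $u$ and $v$. This proves the case $h=1$. The edge $Y'X'$ is again convex, and $N(Y'X')$ consists of the three new edges together with $N(e)\setminus\{e\}$. So the step can be repeated.
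\end{proof}

\subsection{Insertion along a guide}
By the angle of a polygon at a vertex we mean the sector smaller than $\pi$ between its two edges there.

\begin{definition}
Let $R$ and $L$ be nonadjacent vertices of a polygon, and let $J$ be a point that lies neither on the polygon nor on the line $RL$. The triple $(R,J,L)$ is a {\em $k$-guide} if the following conditions hold.
\begin{enumerate}
\item[(i)] The segments $RJ$ and $LJ$ contain no vertices other than $R$ and $L$, and each crosses exactly $k$ edges. These $2k$ edges are distinct, and none of them ends at $R$ or $L$.
\item[(ii)] The segment $RJ$ leaves $R$ inside the angle at $R$.
\item[(iii)] The segment $LJ$ leaves $L$ outside the angle at $L$, but it and the two edges at $L$ point into a common open half-plane.
\end{enumerate}
The {\em support} of the guide consists of the $2k$ crossed edges and the four edges that end at $R$ or $L$.
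\end{definition}

\begin{lemma}\label{guide}
If a polygon has a $k$-guide and $h\ge 0$, then $4h$ edges can be inserted close to $RJ\cup LJ$, with an arbitrarily small motion of the old edges, so that the result is a polygon in which each new edge has $k+2h$ crossings, every edge of the support gains $2h$ crossings, and no other count changes.
\end{lemma}

\begin{proof}
Assume $h\ge1$. Take a line through $J$ that separates $R$ from $L$, and choose points $J_1,\ldots,J_{2h}$ in this order on the line, close to $J$. Draw the $4h$ segments $RJ_i$ and $LJ_i$. They cross the same old edges as $RJ$ and $LJ$ respectively, and they do not cross each other.

There are now $2h+2$ segments at each of $R$ and $L$, pointing into an open half-plane. At each of the two points, list them in angular order and pair the first with the second, the third with the fourth, and so on. Let $u,u'$ be the old edges at $R$, suitably named, and let $v,v'$ be those at $L$. By (ii) and (iii), the pairs are
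\begin{gather*}
(u,RJ_1),\ (RJ_2,RJ_3),\ \ldots,\ (RJ_{2h},u'),\\
(v,v'),\ (LJ_1,LJ_2),\ \ldots,\ (LJ_{2h-1},LJ_{2h}).
\end{gather*}
Give each pair its own copy of $R$ or $L$ as a common vertex. The new segments form one path from $u$ to $u'$ through $J_1,\ldots,J_{2h}$, so there is a single component.

Finally, spread the $h+1$ copies of $R$ slightly along the boundary line of the half-plane, in the order opposite to the angular order of their pairs. Two segments from different pairs meet this line and a fixed nearby parallel line in opposite orders, so they cross. Each segment at $R$ therefore gains $2h$ crossings. Do the same at $L$. Each of the remaining $2k$ edges of the support is crossed by exactly $2h$ new segments.
\end{proof}

\section{Bunches of wedges}\label{s5}

\begin{definition}
A {\em wedge} is a pair of rays with a common apex. A {\em bunch} of type $[N,k]$ is a set of $N/2$ wedges such that the $N$ rays have distinct directions in a common open half-plane, no apex lies on another wedge, and every ray crosses exactly $k$ others. We number the rays $1,\ldots,N$ counterclockwise by direction. The wedges then define a perfect matching $M$ of $\{1,\ldots,N\}$. We write $M'$ for the image of $M$ under $i\mapsto 2-i \pmod N$.
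\end{definition}

\begin{lemma}\label{close}
If a bunch has type $[N,k]$ and the graph $M\cup M'$ is a single cycle, then $(2N,k)$ is feasible.
\end{lemma}

\begin{proof}Apply an orientation preserving linear map after which all rays point to the right, ray $1$ has negative slope, and all other rays have positive slope. Take two copies of the result. Compress the first vertically until all its slopes are smaller in absolute value than all slopes of the second. Then shrink the first copy toward the point $(0,0)$ and the second toward $(1,0)$.

Consider the limit in which all rays issue from these two points. The two rays numbered $1$ meet below the axis, and we end both at their common point. For $i,j\ge 2$, ray $i$ of the first copy meets ray $j$ of the second above the axis. A ray of the first copy meets these rays in order of decreasing $j$, and a ray of the second copy meets them in order of increasing $i$. End ray $i$ of the first copy and ray $N+2-i$ of the second at their common point. The intersection point of rays $i$ and $j$ stays on the first of them only if $i+j\ge N+2$, and on the second only if $i+j\le N+2$. So the two copies now meet only at the new endpoints.

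The same is true for copies that are sufficiently shrunk, and then all crossings within each copy survive. We obtain a system of type $(2N,k)$ whose components correspond to the cycles of $M\cup M'$.
\end{proof}

\begin{corollary}\label{sporadic}
The pairs $(44,15)$ and $(60,23)$ are feasible.
\end{corollary}

\begin{proof}
By an affine map, all rays of a bunch can be brought as close as we wish to a given ray, in both starting point and direction. We describe three bunches with $N-k=7$.

The bunch $\A$ has five wedges, whose rays have direction vectors $(s,1)$ as follows.
$$
\begin{array}{c|ccccc}
\text{apex}&(0,0)&(-1,1)&(1,1)&(0,3)&(0,4)\\ \hline
s&\pm2&-3,\ 1&-1,\ 3&\pm5&\pm4
\end{array}
$$
If we name the rays by their values of $s$, then $2$ crosses $3$, $-2$ crosses $-3$, and $1$ crosses $-1$. Each of $4,5$ crosses $1,2,3$, and each of $-4,-5$ crosses $-1,-2,-3$. There are no other crossings. So $\A$ has type $[10,3]$, and its matching is $(1\,10)(2\,9)(3\,6)(4\,7)(5\,8)$.

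The wedges $y=i|x|-i^2$, $1\le i\le p$, form a bunch of type $[2p,p-1]$ in which ray $j$ is matched with ray $2p+1-j$. Let $\B$ be this bunch for $p=6$. Let $\C$ consist of two copies of it for $p=2$, placed close to two disjoint upward rays with different directions. Then $\B$ has type $[12,5]$, while $\C$ has type $[8,1]$ and matching $(1\,4)(2\,3)(5\,8)(6\,7)$.

Now take two or three upward rays that cross pairwise, and replace each by a close copy of one of these bunches. Rays from different copies cross, so the union is again a bunch with $N-k=7$. Using $\A,\B$ in counterclockwise order gives type $[22,15]$. Following $M$ and $M'$ alternately from $1$, we visit
$$
1,10,5,8,7,4,11,22,15,18,21,12,3,6,9,2,13,20,17,16,19,14.
$$
Using $\B,\A,\C$ in counterclockwise order gives type $[30,23]$, and we visit
\begin{gather*}
1,12,15,18,11,2,5,8,7,6,9,4,3,10,19,\\
16,13,22,29,28,23,26,25,24,27,30,21,14,17,20.
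\end{gather*}
In both cases every ray is visited, so Lemma \ref{close} applies.
\end{proof}

\section{The proof of the main result}\label{s6}

Only the sufficiency of the parity condition needs proof. We begin with the small values of $n-2k$, and then treat even and odd $k$ separately.

\subsection{The pairs $(2k+4,k)$}

\begin{lemma}\label{four}
The pair $(2k+4,k)$ is feasible for every $k\ge 0$.
\end{lemma}

\begin{proof}
If a polygon of type $(2k+4,k)$ has a $k$-guide, then the support contains every edge, and Lemma \ref{guide} gives the assertion for $k+2h$ for all $h\ge 0$. So it is enough to find such polygons for $k=0$ and $k=3$, and to treat $k=1$ directly.

For $k=0$, take the quadrilateral with vertices $(0,0)$, $(8,4)$, $(4,0)$, $(8,-4)$, together with the guide $R=(0,0)$, $J=(4,1)$, $L=(4,0)$.

For $k=3$, take the decagon whose vertices $v_1,\ldots,v_{10}$ are
\begin{gather*}
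(3,4),\ (0,14),\ (-1,1),\ (0,12),\ (7,-1),\\
(0,10),\ (-6,0),\ (8,0),\ (0,8),\ (-9,-2).
\end{gather*}
Each of $e_2,e_3$ crosses each of $e_6,e_9,e_{10}$, and each of $e_4,e_5$ crosses each of $e_1,e_7,e_8$. The only other crossing pairs are $\{e_1,e_8\}$, $\{e_6,e_9\}$ and $\{e_7,e_{10}\}$. So the type is $(10,3)$. Put $R=v_5$, $J=(0,11)$ and $L=v_3$. Then $RJ$ runs between $e_4$ and $e_5$ and crosses $e_1,e_7,e_8$. The segment $LJ$ runs below both $e_2$ and $e_3$, points to the right as they do, and crosses $e_6,e_9,e_{10}$. Thus $(R,J,L)$ is a $3$-guide.

For $k=1$, apply Proposition \ref{family} with $(r,m,q,g)=(3,2,1,1)$.
\end{proof}

\subsection{The pairs $(2k+6,k)$ and $(28,7)$}

\begin{lemma}\label{six}
The pair $(2k+6,k)$ is feasible for every odd $k$.
\end{lemma}

\begin{proof}
Take the octagon whose vertices $v_1,\ldots,v_8$ are
$$
(12,-9),\ (2,1),\ (7,10),\ (6,-2),\ (5,5),\ (0,0),\ (4,0),\ (6,-1).
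$$
Its crossing pairs are $\{e_1,e_6\}$, $\{e_2,e_5\}$, $\{e_3,e_8\}$ and $\{e_4,e_7\}$, so it has type $(8,1)$. The edges $e_2$ and $e_7$ are convex, and the sets
$$
N(e_2)=\{e_1,e_2,e_3,e_5\},\qquad N(e_7)=\{e_4,e_6,e_7,e_8\}
$$
partition the edges. Applying Lemma \ref{convex} to both $e_2$ and $e_7$ gives type $(8+4h,1+2h)$.
\end{proof}

\begin{lemma}\label{seven}
The pair $(28,7)$ is feasible.
\end{lemma}

\begin{proof}
Let $w_i$ be the unit vector at angle $2\pi i/5$ and let $\varepsilon>0$ be small. For $1\le i\le 10$, put $v_i=w_i$ if $i$ is odd and $v_i=(1+\varepsilon)w_i$ if $i$ is even. The sector between $w_i$ and $w_{i+1}$ contains the two edges $e_i$ and $e_{i+5}$, which cross. So this polygon has type $(10,1)$.

Put $R=v_5$, $J=(1+\varepsilon/2)w_4$ and $L=v_8$. The segment $RJ$ runs close to $e_4$ on the side facing the origin, and crosses only $e_9$. The segment $LJ$ runs close to $e_8$ on the side away from the origin, and crosses only $e_3$. So $(R,J,L)$ is a $1$-guide with support $\{e_3,e_4,e_5,e_7,e_8,e_9\}$. The other four edges form $N(e_1)$, and $e_1$ is convex. Apply Lemma \ref{guide} and then Lemma \ref{convex}, both with $h=3$. The result has $10+12+6=28$ edges, each with $7$ crossings.
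\end{proof}

\subsection{The case of even $k$}

\begin{lemma}\label{even}
If $k$ is even and $n\ge 2k+3$, then $(n,k)$ is feasible.
\end{lemma}

\begin{proof}
Convex polygons settle $k=0$, so let $k=2m-2$ with $m\ge 2$. The numbers $2k+3=4m-1$ and $2k+5=4m+1$ are coprime to $m$ and are covered by Example \ref{star}. Lemma \ref{four} covers $n=2k+4$.

Let $n\ge 2k+6$ and put $n'=n-(2m+1)\ge 2m+1$. The star $\{n'/m\}$ has type $(n',k)$ and $d\le m$ components. We shall join all of them with the help of a single polygon of type $(2m+1,k)$.

Let $D$ be the circumscribed disk of the star. Since $m<n'/2$, we may rotate so that $m$ consecutive vertices $x_1,\ldots,x_m$ lie on the open upper half of $\partial D$, from left to right. For $i>d$, let $x_i$ denote instead a point slightly above that vertex. For large $H$, put
$$
y_j=\bigl(-j,\ H+j(m-j)\bigr),\qquad 0\le j\le m,
$$
and let $T$ be the closed polygon with vertices $y_0,x_1,y_1,x_2,\ldots,x_m,y_m$.

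Any two nonadjacent edges of $T$ cross when $H$ is large. Indeed, two such edges $x_iy_j$ and $x_{i'}y_{j'}$ with $i<i'$ also have $j<j'$. If the vertical coordinate is divided by $H$, they converge to segments that join two horizontal lines in opposite orders. The remaining edge $y_my_0$ is horizontal at height $H$, and both edges at $y_j$, $0<j<m$, cross it near $(-j,H)$. Thus $T$ has type $(2m+1,k)$.

The edges of $T$ at the points $x_i$ are almost vertical, so $T$ meets $D$ only in $x_1,\ldots,x_d$. At each of these points, the tangent line to $D$ separates the edges of $T$ from those of the star. These points lie on the $d$ different components of the star. Splicing at all of them gives a polygon of type $(n,k)$.
\end{proof}

\subsection{The case of odd $k$}

\begin{lemma}\label{odd}
If $k$ is odd and $r\ge k+2$, then $(2r,k)$ is feasible.
\end{lemma}

\begin{proof}
Lemmas \ref{four} and \ref{six} cover $r=k+2$ and $r=k+3$. By Lemma \ref{sum} and induction on $r$, we may therefore assume that
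$$
k+4\le r\le 2k+3.
$$
We use Proposition \ref{family} with $q=k+2-m$. The condition $q<m$ then becomes $2m\ge k+3$.

{\em Case 1: $r$ is odd.} Let $m$ be the even one of the numbers $(r\pm1)/2$, and let $g=1$. Then $m$ is coprime to $r$, and $2m\ge r-1\ge k+3$. Since $m\le k+2$ and $m$ is even, $q$ is positive and odd. Finally, $2m+g-q\le 2m\le r+1$.

{\em Case 2: $r\equiv 0\pmod 4$.} Here $k+5\le r\le 2k+2$, and the numbers $r/2\pm1$ are odd and coprime to $r$. First try $m=r/2-1$, so that $2m\ge k+3$ and $q\ge 2$ is even. If $8$ does not divide $q$, let $g\in\{2,4\}$ be the largest power of $2$ dividing $q$. Then $2m+g-q\le 2m<r$. If $8$ divides $q$, take $m=r/2+1$ instead. The new $q$ is congruent to $6$ modulo $8$, and $g=2$ gives $2m+g-q\le r-2$.

{\em Case 3: $r\equiv 2\pmod 4$.} Here $k+5\le r\le 2k$. Put $p=r/2$. The numbers $p-2$, $p-4$ and $p+4$ are coprime to $r$. Let $m$ be the one of $p-2$ and $p-4$ that is congruent to $k$ modulo $4$, and let $g=2$. Then $q$ is positive and congruent to $2$ modulo $4$, and conditions (ii) and (iii) hold. So we are done unless $2m<k+3$. This inequality implies one of the following:
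\begin{enumerate}
\item[(a)] $r=k+5$ and $k\equiv 1\pmod 4$;
\item[(b)] $r=k+7$ and $p\equiv k\pmod 4$, that is, $k\equiv 7\pmod 8$;
\item[(c)] $r=k+9$ and $p\equiv k\pmod 4$, that is, $k\equiv 1\pmod 8$.
\end{enumerate}
In (b) and (c), try $m=p+4$ and $g=2$. Then $q=(k-11)/2$ and $q=(k-13)/2$ respectively, and all conditions hold when $q\ge 10$. This leaves $k=7,15,23$ in (b) and, since $r\le 2k$, only $k=9,17,25$ in (c).

The pairs left in (b) are $(28,7)$, $(44,15)$ and $(60,23)$. They are feasible by Lemma \ref{seven} and Corollary \ref{sporadic}.

In (a) and (c) we have $k\equiv 1\pmod 4$. Put $m=(k+3)/2$, $q=m-1$ and $g=1$. Since $q$ is odd, Proposition \ref{family} shows that $(2r',k)$ is feasible for every $r'>m$ coprime to $m$. By Lemma \ref{sum}, it suffices to write $r$ as a sum of two such numbers. In (a) we have $r=(m+1)+(m+1)$. In the remaining cases of (c) we have $m=6,10,14$, and $r=7+11$, $13+13$, $17+17$ respectively.
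\end{proof}

For odd $k$, the conditions $n\ge 2k+3$ and $nk$ even say that $n=2r$ with $r\ge k+2$. Hence Lemmas \ref{even} and \ref{odd} together prove Theorem \ref{main}.

\section{Application to polygons with many crossings}\label{s7}

Theorem \ref{main} stops when each edge crosses about half of the others. For even $n$, Proposition \ref{family} continues almost up to the trivial bound $k\le n-3$.

\begin{theorem}\label{dense}
Let $n$ be even, with $w$ distinct odd prime factors. If $0\le k\le n-24\cdot 4^w-28$, then $(n,k)$ is feasible. Consequently, for each $\varepsilon>0$ and all sufficiently large even $n$, every pair $(n,k)$ with $0\le k\le n-n^{\varepsilon}$ is feasible.
\end{theorem}

\begin{proof}
Write $n=2r$. By Theorem \ref{main} we may assume that $r\le k+1$. If $r$ is even and $k$ is odd, put $g=2$ and $a=k$. Otherwise put $g=1$ and $a=k+1$. We look for an integer $m$ such that
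\begin{equation}\label{range}
m\equiv a \pmod 4,\qquad \frac{k+2}{2}<m\le\frac{r+k+1}{3}.
\end{equation}
For such an $m$, the number $q=k+2-m$ satisfies $0<q<m$, and conditions (ii) and (iii) of Proposition \ref{family} hold. Moreover, $m$ is odd if $r$ is even. So it remains to choose $m$ not divisible by any odd prime factor of $n$.

The interval in \eqref{range} has length $(n-k-4)/6\ge 4(4^w+1)$. It therefore contains $L=4^w+1$ consecutive members of the residue class of $a$. For odd $d$, the number of these members divisible by $d$ differs from $L/d$ by less than $1$. By inclusion and exclusion, the number of suitable $m$ is at least
$$
L\prod_{p}\Bigl(1-\frac1p\Bigr)-2^w\ \ge\ \frac{L}{2^w}-2^w\ >\ 0,
$$
where $p$ runs over the odd primes dividing $n$. This proves the first assertion. The second follows because $n\ge w!$ implies $4^w=n^{o(1)}$.
\end{proof}

\begin{corollary}
The pair $(2k+2,k)$ is feasible for all sufficiently large $k$.
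\end{corollary}

\begin{remark}
These results do not give the full list of feasible pairs. In particular, they do not decide the pair $(12,5)$ of \cite[Section 12.2]{Fomin}, and for odd $n\le 2k+1$ they give nothing beyond the connected regular stars. It would be interesting to know whether there is a constant $C$ such that $(n,k)$ is feasible whenever $nk$ is even and $n\ge k+C$.
\end{remark}

\end{document}
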